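\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Cc}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\Pl}{\mathcal P_{<\lambda}}
\newcommand{\Dl}{\mathrm{Dl}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\gen}{Gen}

\title{The exact strength of the genericity game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.}\quad
Shelah, Laflamme and Hart \cite{SLH} proved that $\Dl_\lambda$ gives the
second player a winning strategy in a game which builds objects of size
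$\lambda^+$ out of small approximations. For uncountable
$\lambda=\lambda^{<\lambda}$ we prove the converse. We also strengthen
their conclusion: indiscernibility is needed only relative to an
arbitrary colouring of finite sets, and requirements are met stationarily
often. When all requirements are announced at the start, $\Dl_\lambda$
can be dropped unless $\lambda^+$ is inaccessible in $L$. At $\aleph_1$,
the failure of this last form under CH is equiconsistent with an
inaccessible cardinal. The results are stated in \S1, the basic examples
are in \S2, and the proofs occupy \S\S3--5.

\bigskip
\noindent{\bf Contents}

\medskip\noindent \S1. The game and the results.

We recall the framework of \cite{SLH}, with a weaker indiscernibility
axiom, and state three theorems. The main one is Theorem \ref{main}.

\medskip\noindent \S2. Two test orders.

We define two partial orders, each with one density system, and show how
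guessing sequences arise from an ideal which meets that system.

\medskip\noindent \S3. The main propositions.

After an overview we state four propositions and deduce the theorems.

\medskip\noindent \S4. Proofs.

We construct the strategy of the second player, recover $\Dl_\lambda$
from any such strategy, and recover it in an inner model from a single
generic ideal.

\medskip\noindent \S5. Proof of Proposition \ref{forcing}.

We show that a certain iteration of club shooting adds no reals.

\bigskip
\noindent{\bf Notation}

The cardinal $\lambda$ is always uncountable and satisfies
$\lambda^{<\lambda}=\lambda$. \emph{Small} means of size less than
$\lambda$, and $\Pl(A)$ is the set of small subsets of $A$. \emph{Almost
all} refers to the club filter on $\lambda$. Increasing sequences need
not increase strictly. In all partial orders, larger means stronger.

A \emph{guessing sequence} is a sequence $(\CA_\delta)_{\delta<\lambda}$
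of small sets $\CA_\delta\subseteq\mathcal P(\delta)$. It \emph{guesses}
$A\subseteq\lambda$ if $A\cap\delta\in\CA_\delta$ for stationarily many
$\delta$. We identify sets with their characteristic functions. The
principle $\Dl_\lambda$ says that some guessing sequence guesses every
subset of $\lambda$.

\section{The game and the results}

Fix a colouring $c:[\lambda^+]^{<\omega}\to\lambda$. An
\emph{isomorphism} is a bijection between small subsets of $\lambda^+$
which preserves the order and $c$. For
$p=(\alpha,u)\in\lambda\times\Pl(\lambda^+)$ put $\dom p=u$ and
$h[p]=(\alpha,h[u])$. For a set $\Pp$ of such pairs put
$\Pp_w=\{p\in\Pp:\dom p\subseteq w\}$.

\begin{defn}
A partial order on a nonempty $\Pp\subseteq\lambda\times\Pl(\lambda^+)$
is \emph{$c$-uniform} if the following hold.
\begin{enumerate}
\item[(U1)] $p\le q$ implies $\dom p\subseteq\dom q$.
\item[(U2)] Below any common upper bound of $p,q$ there is one with
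domain $\dom p\cup\dom q$.
\item[(U3)] A small increasing sequence has a supremum, whose domain is
the union of the domains.
\item[(U4)] For $\alpha<\lambda^+$ there is a greatest member
$p\res\alpha$ of $\Pp_\alpha$ below $p$. Its domain is
$\dom p\cap\alpha$.
\item[(U5)] $p\res\delta=\sup_{\alpha<\delta}p\res\alpha$ for limit
$\delta$.
\item[(U6)] Restriction commutes with the suprema in (U3).
\item[(U7)] Each isomorphism $h:w\to w'$ induces an isomorphism
$p\mapsto h[p]$ of $\Pp_w$ with $\Pp_{w'}$.
\item[(U8)] If $p\res\alpha\le q$ and
$\dom p\cap\dom q=\dom p\cap\alpha$, then $p,q$ are compatible.
\end{enumerate}
When $c$ is constant we say \emph{uniform}. The uniform orders are the
standard $\lambda^+$-uniform orders of \cite{SLH}.
\end{defn}

The colouring allows approximations to refer to structure given in
advance on $\lambda^+$, such as a tree, a graph or a ladder system.

\begin{defn}
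For $\alpha\le\lambda^+$, a \emph{generic ideal} of $\Pp_\alpha$ is a
downward closed $G\subseteq\Pp_\alpha$ in which small subsets have upper
bounds, and such that each $p\in\Pp_\alpha\setminus G$ is incompatible
with a member of $G$. We write $G\in\gen(\Pp_\alpha)$, and put
$\Pp/G=\{p:p\res\alpha\in G\}$ and $\Pp_w/G=\Pp_w\cap\Pp/G$. We also
allow $G=\emptyset$ in this notation, with $\alpha=0$ and
$\Pp/\emptyset=\Pp$.
\end{defn}

If $G\subseteq G'$ are generic in $\Pp_\alpha$ and $\Pp_\zeta$, where
$\alpha\le\zeta$, then $G=G'\cap\Pp_\alpha$. Given increasing sequences
$\zeta_\beta$ and $G_\beta\in\gen(\Pp_{\zeta_\beta})$ for
$\beta<\alpha<\lambda^+$, let $\zeta_{<\alpha}=\sup_\beta\zeta_\beta$.
There is a least generic ideal $G_{<\alpha}$ of $\Pp_{\zeta_{<\alpha}}$
containing all the $G_\beta$. This is \cite[Lemma 1.3]{SLH}, whose proof
does not use (U7). We put $G_{<0}=\emptyset$.

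\begin{defn}
Let $G\in\gen(\Pp_\alpha)$ with $\alpha<\lambda^+$, or $G=\emptyset$. A
\emph{density system over $G$} assigns to all small
$u\subseteq w\subseteq\lambda^+$ a dense, upward closed subset $D(u,w)$
of $\Pp_w/G$. We require $h[D(u,w)]=D(h[u],w')$ for every isomorphism
$h:w\to w'$ with $w\cap\alpha=w'\cap\alpha$. A \emph{$0$-density system}
is one over $\emptyset$.

Let $G'\subseteq\Pp_\zeta$, where $\zeta\le\lambda^+$ is understood. Then
$G'$ \emph{meets} $D$ if for each small $u\subseteq\zeta$ the set
\[\{w\in\Pl(\zeta):u\subseteq w,\ G'\cap D(u,w)\ne\emptyset\}\]
is nonempty. It meets $D$ \emph{strongly} if these sets are stationary in
$\Pl(\zeta)$.
\end{defn}

\begin{defn}
The \emph{$\Pp$-game} has $\lambda^+$ moves. At move $\alpha$, Player I
names some $g_\alpha\in\Pp/G_{<\alpha}$ and at most $\lambda$ density
systems over $G_{<\alpha}$. Player II answers with
$\zeta_\alpha\in[\zeta_{<\alpha},\lambda^+)$ and
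$G_\alpha\in\gen(\Pp_{\zeta_\alpha})$. She loses at this move unless
$G_\alpha\supseteq G_{<\alpha}\cup\{g_\alpha\}$ and $G_\alpha$ meets all
the systems named so far. She wins if she never loses, and wins
\emph{strongly} if the systems are always met strongly.
\end{defn}

The main theorem of \cite{SLH} is (a)$\Rightarrow$(c) below. The uniform
order $\Qq$ and its $0$-density system $D$ are defined in \S2.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Dl_\lambda$.
\item[(b)] For every colouring $c$ and every $c$-uniform $\Pp$, Player II
has a strategy which wins the $\Pp$-game strongly.
\item[(c)] For every uniform $\Pp$, Player II has a winning strategy in
the $\Pp$-game.
\item[(d)] Player II has a strategy which survives the first
$\lambda\cdot\omega+1$ moves of the $\Qq$-game whenever Player I names $D$
at move $0$ and no other system.
\end{enumerate}
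If these fail and $2^\lambda=\lambda^+$, then Player I has a winning
strategy for some $c$ and some $c$-uniform order.
\end{theorem}

By theorems of Shelah, $\lambda^{<\lambda}=\lambda$ already implies
$\Dl_\lambda$ when $\lambda>\beth_\omega$ \cite{RGCH} and when $\lambda$
is a successor above $\aleph_1$ \cite{Dia}. One might therefore hope to
remove the hypothesis at the remaining cardinals. Theorem \ref{main} shows
that it cannot be weakened at any of them. At $\aleph_1$ it is equivalent
to $\diamondsuit$ by a theorem of Kunen, so CH does not suffice.

Earlier extensions of \cite{SLH} relax the continuity axioms. One is
formulated in the appendix of \cite{Vive}. Lambie-Hanson and Rinot
\cite{LR} derive a forcing axiom from $\diamondsuit_\lambda$ and a square
principle. They show that the square is necessary, and they recover the
diamond at successors above $\aleph_1$, where it follows from cardinal
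arithmetic. In a forcing axiom all requirements are given at the start.
For uniform orders this leads to the following statement, which turns out
to be weaker than (c).

\begin{defn}
$\Ax_\lambda$ says: for every uniform $\Pp$, every $g\in\Pp$ and any
$\lambda$ many $0$-density systems, some generic ideal of
$\Pp=\Pp_{\lambda^+}$ contains $g$ and meets them all. An inner model $W$
of ZFC is \emph{ample} if $H(\lambda)\subseteq W$ and
$(\lambda^+)^W=\lambda^+$.
\end{defn}

\begin{theorem}\label{static}
$\Ax_\lambda$ holds if and only if $\Dl_\lambda$ holds in some ample
inner model. In particular, $\Ax_\lambda$ holds unless $\lambda^+$ is
inaccessible in $L$.
\end{theorem}

For example, Jensen's model of GCH without Souslin trees \cite{DJ} is a
cardinal preserving extension of $L$. There $\Ax_{\aleph_1}$ holds and (c)
fails. The inaccessible cardinal in Theorem \ref{static} is needed even
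for the Cohen order $\Cc$ of \S2.

\begin{theorem}\label{equi}
Let $\lambda=\aleph_1$. The following are equiconsistent over ZFC.
\begin{enumerate}
\item[(i)] There is an inaccessible cardinal.
\item[(ii)] CH holds and $\Ax_{\aleph_1}$ fails.
\item[(iii)] GCH holds and some $0$-density system for $\Cc$ is met by no
generic ideal of $\Cc$.
\end{enumerate}
\end{theorem}

We do not know whether the failure of $\Dl_\lambda$ always gives Player I
a winning strategy for some uniform order, without a colouring.

\section{Two test orders}

In this section $c$ is constant.

\begin{defn}
A member $p$ of $\Cc$ assigns a sequence $x^p_\beta\in2^{<\lambda}$ to
each $\beta$ in a small set $\dom p\subseteq\lambda^+$. A member $p$ of
$\Qq$ assigns to each $\beta$ in such a set a \emph{label}
$\varepsilon^p_\beta\in2$ and a sequence $f^p_\beta$, of length less than
$\lambda$, of elements of $\dom p\cap(\beta+1)$. In both orders one
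extends $p$ by enlarging the domain and end-extending the sequences,
keeping the labels.
\end{defn}

Call $p$ \emph{collapsed} if its domain is an ordinal. Then $p[w]$ denotes
its copy on a set $w$ of that order type. We number the $\lambda$
collapsed elements and identify $p[w]$ with the pair formed by the number
of $p$ and the set $w$. Both orders are then uniform. The bounds in (U2),
(U3) and (U8) are coordinatewise unions, and $p\res\alpha$ is ordinary
restriction.

\medskip\noindent{\bf Construction}

Let $\Pp$ be either order. List its collapsed elements as
$(s_\gamma)_{\gamma<\lambda}$, and let $\rho_\gamma=\dom s_\gamma$. Choose
$t_\gamma\ge s_\gamma$ with the same domain, all of whose sequences have
length at least $\gamma$. For $\Cc$ make these sequences pairwise
incomparable. For $\Qq$ make $f^{t_\gamma}_b$ onto $b+1$ for each
$b<\rho_\gamma$. Put
\[D(u,w)=\{p\in\Pp_w:p\ge t_\gamma[w]\text{ for some $\gamma$ with }
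\rho_\gamma=\otp w\}.\]
Every member of $\Pp_w$ extends to some $s_\gamma[w]$, so $D$ is a
$0$-density system. Our arguments apply to any choice of the $s_\gamma$
and $t_\gamma$.

Suppose that $\lambda\le\zeta\le\lambda^+$ and that
$G\subseteq\Pp_\zeta$ is directed and meets $D$. A \emph{hit} is a pair
$(w,\gamma)$ such that $t_\gamma[w]$ lies below a member of $G$. For each
small $u\subseteq\zeta$ and $\gamma_0<\lambda$ there is a hit with
$u\subseteq w$ and $\gamma\ge\gamma_0$. Indeed, we may first enlarge $u$
until its order type exceeds $\rho_\gamma$ for all $\gamma<\gamma_0$.

Taking unions along $G$, we therefore obtain distinct
$x_\beta\in2^\lambda$ for $\beta<\zeta$ in the case of $\Cc$. In the case
of $\Qq$ we obtain labels $\varepsilon_\beta$ and surjections
$f_\beta:\lambda\to\beta+1$.

A \emph{gauge} is an increasing unbounded function $r:\lambda\to\lambda$
with $r(\gamma)\le\gamma$ for all $\gamma$. Its fibres are small. For a
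club $C\subseteq\lambda$ and $\beta<\zeta$ let
\begin{gather*}
r^C(\gamma)=\sup\bigl(C\cap(r(\gamma)+1)\bigr),\\
S(r,\beta)=\{r(\gamma):(w,\gamma)\text{ is a hit and }\beta\in w\}.
\end{gather*}
Then $r^C$ is a gauge, and $r^C(\gamma)<r(\gamma)$ whenever
$0<r(\gamma)\notin C$. The next argument is modelled on the existence of
least functions modulo countably complete filters, and on the descent
used in Shelah's club guessing.

\begin{lemma}\label{descent}
For $G$ as above, there are no gauges $r_n$, clubs $C_n$ and ordinals
$\beta_n<\zeta$ $(n<\omega)$ such that $r_{n+1}=r_n^{C_n}$ and
$C_n\cap S(r_n,\beta_n)=\emptyset$ for all $n$. Consequently there is a
gauge $r$ such that $S(r,\beta)$ is stationary for every $\beta<\zeta$.
\end{lemma}

\begin{proof}
Given such sequences, take a hit $(w,\gamma)$ such that $w$ contains every
$\beta_n$ and $\gamma$ is so large that every $r_n(\gamma)$ is positive.
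Then $r_n(\gamma)\notin C_n$, so $r_0(\gamma)>r_1(\gamma)>\cdots$, which
is impossible. If no gauge had the last property, we could choose such
sequences by recursion.
\end{proof}

\noindent{\bf Application}

\begin{cor}\label{cohen}
If a generic ideal of $\Cc$ meets $D$, then some guessing sequence guesses
at least $\lambda^+$ subsets of $\lambda$.
\end{cor}

\begin{proof}
Take $r$ from Lemma \ref{descent}, and let
$\CA_\delta=\{x_b^{t_\gamma}\res\delta:r(\gamma)=\delta,\ b<\rho_\gamma\}$.
Then $x_\beta\res\delta\in\CA_\delta$ for all $\delta\in S(r,\beta)$.
\end{proof}

\section{The main propositions}

\noindent{\bf General overview}

The strategy for Player II uses the method of commitments from \cite{SLH}.
She guesses the isomorphism type of a small piece of her future ideal, and
promises in advance how she will extend it. Since $c$ colours only finite
sets, it can be included in the guess.

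For the converse, suppose that $\Dl_\lambda$ fails and that Player I knows
her strategy. From the current gauge he computes a guessing sequence. He
then spends $\lambda$ moves writing into the labels a set which it does
not guess. This lowers the gauge on all relevant hits, and $\omega$ such
rounds contradict Lemma \ref{descent}.

If Player I cannot intervene, the same lemma still lets us guess every set
constructible from the generic ideal. In the opposite direction, we force
that no guessing sequence guesses $\aleph_2$ sets.

\begin{prop}\label{positive}
Assume $\Dl_\lambda$, and let $\Pp$ be $c$-uniform. Player II has a
strategy which wins strongly and always plays $\zeta_\alpha\ge\alpha$.
\end{prop}

\begin{prop}\label{converse}
Clause (d) of Theorem \ref{main} implies $\Dl_\lambda$.
\end{prop}

\begin{prop}\label{inner}
Suppose that $G\subseteq\Qq_{\lambda^+}$ is directed and meets $D$, and
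let $X_0\subseteq\lambda$. There is an ample inner model $W$ containing
$X_0$, the sequence $(\varepsilon_\beta)_{\beta<\lambda^+}$ of labels, and
a guessing sequence which guesses, in the sense of $V$, every member of
$\mathcal P(\lambda)\cap W$. In particular $W\models\Dl_\lambda$.
\end{prop}

\begin{prop}\label{forcing}
Assume GCH and let $\kappa$ be inaccessible. In some forcing extension GCH
holds, $\kappa=\aleph_2$, and each guessing sequence on $\omega_1$ guesses
at most $\aleph_1$ sets.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{positive} gives (a)$\Rightarrow$(b), the implications
(b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate, and Proposition
\ref{converse} closes the cycle.

Suppose $2^\lambda=\lambda^+$. Choose $e:\lambda^+\to2$ such that every
member of $2^\lambda$ has the form $i\mapsto e(\lambda\cdot\xi+i)$. Let
$c(\{\beta\})=e(\beta)$, and let $c$ be $0$ elsewhere. The members of $\Qq$
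whose labels agree with $e$ form a $c$-uniform order, and $D$ restricts to
a $0$-density system for it. Let Player I name this system at move $0$,
and at every move an element with domain $\{\zeta_{<\alpha}\}$. If Player
II wins such a play, apply Proposition \ref{inner} to the union of her
ideals. The model $W$ contains $e$, hence all subsets of $\lambda$. So
$\Dl_\lambda$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
The forward direction follows from Proposition \ref{inner}.

For the other, note first that $\Dl_\lambda$ implies $\Ax_\lambda$. Let
Player I name the given systems at move $0$ and $g$ at every move, and take
the union of the ideals given by Proposition \ref{positive}.

An ample model satisfies $\lambda^{<\lambda}=\lambda$. It contains every
small sequence from $\lambda\times\Pl(\lambda^+)$, since it contains
$H(\lambda)$ and an injection of each $\beta<\lambda^+$ into $\lambda$.
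Hence being a uniform order, a $0$-density system, or a generic ideal
meeting such a system is absolute for ample models.

Suppose that some ample model satisfies $\Dl_\lambda$. Choose the
$s_\gamma,t_\gamma$ for $\Qq$ in that model, and apply $\Ax_\lambda$ there.
We get a generic ideal of $\Qq$ meeting $D$. Now consider any uniform $\Pp$
and $\lambda$ many $0$-density systems in $V$. By invariance under order
isomorphisms, they are determined by $\Pp_\lambda$ and the values of the
systems at pairs $(u,w)$ with $w\in\lambda$. Code these data by
$X_0\subseteq\lambda$. The model $W$ of Proposition \ref{inner} contains
$\Pp$ and the sequence of systems, and it satisfies $\Ax_\lambda$. So the
required ideal exists.

Finally, suppose that $\lambda^+$ is not inaccessible in $L$. Then
$\lambda^+=(\mu^+)^L$ for some $\mu$. Let $X\subseteq\lambda$ code
$H(\lambda)$ and a well-ordering of type $\mu$. Then $L[X]$ is ample. It
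satisfies $\diamondsuit_\lambda$ by Jensen's argument, in which at stage
$\delta$ one takes the least counterexample in $L[X\cap\delta]$. (This use
of $L[X]$ is the one familiar from Solovay's construction of Kurepa trees.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Given (i), apply Proposition \ref{forcing} over $L$. By Corollary
\ref{cohen}, (iii) holds in the extension. Clearly (iii) implies (ii). By
Theorem \ref{static}, (ii) implies that $\aleph_2$ is inaccessible in $L$.
\end{proof}

\section{Proofs}

\noindent{\bf Proof of Proposition \ref{positive}}

Call a generic ideal $G$ \emph{sound} if the following holds: whenever
$p,q,s$ have a common upper bound for each $s\in G$, then $p,q$ have an
upper bound in $\Pp/G$. We also call $\emptyset$ sound. Until Lemma
\ref{limit}, $G$ is either $\emptyset$ or generic in $\Pp_\alpha$, where
$\alpha<\lambda^+$.

\begin{lemma}\label{sound}
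There is a family of at most $\lambda$ many $0$-density systems such that
every generic ideal meeting them is sound. If $G$ is sound, then:
\begin{enumerate}
\item[(i)] If $p\in\Pp/G$ and $p\res\beta\le q\in\Pp_\beta/G$, then $p,q$
have an upper bound in $\Pp/G$ with domain $\dom p\cup\dom q$.
\item[(ii)] If $\zeta\ge\alpha$, $p\in\Pp_\zeta/G$ and $q\in\Pp_\zeta$,
then some $p'\ge p$ in $\Pp_\zeta/G$ \emph{decides} $q$, that is, extends
$q$ or is incompatible with it.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $p,q,\alpha$, let $v=\dom p\cup\dom q$, $u_0=v\cap\alpha$ and
\[R=\{r\res\alpha:r\ge p,q,\ \dom r=v\}.\]
If there is an isomorphism $h:u_0\to u$, let $E(u,w)$ consist of those
$s\in\Pp_w$ which extend a member of $h[R]$ or are incompatible with all of
them. Otherwise let $E(u,w)=\Pp_w$. By (U2) and (U7), $E$ is a $0$-density
system. It depends only on the isomorphism type of $(v,u_0,p,q)$, and there
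are at most $\lambda$ types.

Suppose that $s\in G\cap E(u_0,w)$ and that $p,q,s$ have an upper bound. By
(U2), $s$ is compatible with a member of $R$. So $s\ge r\res\alpha$ for
some $r\ge p,q$, and then $r\in\Pp/G$. This proves the first assertion.

For $G=\emptyset$, (i) and (ii) follow from (U2) and (U8). Otherwise, for
(i), let $s\in G$, where we may assume $s\ge p\res\alpha,q\res\alpha$. If
$\beta\le\alpha$, then $q\le s$ and we amalgamate $p$ with $s$. If
$\beta>\alpha$, we amalgamate $q$ with $s$ inside $\Pp_\beta$, and then
amalgamate the result with $p$. Now use soundness and (U2).

For (ii), if $p,q$ have an upper bound in $\Pp/G$, use (U2). If not, some
$s\in G$ has no common bound with $p$ and $q$. We may assume
$s\ge p\res\alpha$, and (i) gives a suitable $p'\ge p,s$.
\end{proof}

For a pair $\eta=(w,g)$ with $w$ small and $g\in\Pp_w$, put
$\eta\res\xi=(w\cap\xi,g\res\xi)$. Isomorphisms act on these pairs, and on
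triples $(u,w,g)$ with $u\subseteq w$. A \emph{resolution} of
$G\in\gen(\Pp_\alpha)$ is a continuous increasing sequence of pairs
$\eta_\delta=(w_\delta,g_\delta)$, $\delta<\lambda$, such that
$\bigcup_\delta w_\delta=\alpha$ and the $g_\delta$ form a cofinal subset
of $G$. Resolutions exist, with any prescribed small $w_0\subseteq\alpha$,
and any two agree almost everywhere. If $G\subseteq G'$ are generic and
$(\eta'_\delta)$ resolves $G'$, then $(\eta'_\delta\res\alpha)$ resolves
$G$, by (U6).

\begin{lemma}\label{guess}
There are sets $T^+_\delta$ of triples, each a union of fewer than
$\lambda$ isomorphism classes, such that every resolution satisfies
$(w_0,w_\delta,g_\delta)\in T^+_\delta$ for stationarily many $\delta$.
\end{lemma}

\begin{proof}
Number the isomorphism types of triples by ordinals below $\lambda$. Given
a resolution, let $k(i,j)$ be the number of the type of $(w_i,w_j,g_j)$,
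for $i<j$. For limit $\delta$, the function $k\res[\delta]^2$ determines
the type of $(w_0,w_\delta,g_\delta)$. Indeed, if two resolutions give the
same function, then the isomorphisms $w_j\to w'_j$ cohere. Their union
preserves $c$, which concerns only finite sets, and it sends $\sup_j g_j$
to $\sup_j g'_j$.

Fix a bijection $\lambda^3\to\lambda$, and use it to code graphs of
functions. For limit $\delta$ let $T^+_\delta$ consist of the types
determined by functions $k\res[\delta]^2$ with codes in $\CA_\delta$, where
$(\CA_\delta)$ witnesses $\Dl_\lambda$. For other $\delta$ let it be empty.
If $A$ codes $k$, then $A\cap\delta$ codes $k\res[\delta]^2$ for almost all
$\delta$, so these sets work.
\end{proof}

Let $T_\delta$ consist of all $(w,g)\res\xi$ such that
$(u,w,g)\in T^+_\delta$ for some $u$.

\begin{defn}
A \emph{promise} at $\delta$ is a function $\pi$ on $T_\delta$ which
commutes with isomorphisms and satisfies, for $\nu=(w,g)$ and all $\xi$,
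\[g\le\pi(\nu)\in\Pp_w,\qquad \pi(\nu)\res\xi\le\pi(\nu\res\xi).\]
Promises are ordered pointwise. The \emph{trivial} promise is
$(w,g)\mapsto g$. A \emph{commitment} is a sequence
$\bar\pi=(\pi_\delta)_{\delta<\lambda}$ of promises, and
$\bar\pi\le\bar\pi'$ means that $\pi_\delta\le\pi'_\delta$ for almost all
$\delta$.

Fix a resolution $(\eta_\delta)$ of $G$. A pair $\nu\in T_\delta$
\emph{lies over} $G$ if $\nu\res\alpha=\eta_\delta$. A promise $\pi$ at
$\delta$ is \emph{safe} for $G$ if $\eta_\delta\in T_\delta$ and
$\pi(\eta_\delta\res\xi)\in G$ for all $\xi$. We say that $G$ \emph{keeps}
$\bar\pi$ if $\pi_\delta$ is safe for almost all $\delta$ such that
$\eta_\delta\in T_\delta$. For $G=\emptyset$, all pairs lie over $G$, all
promises are safe and all commitments are kept.
\end{defn}

Keeping a commitment does not depend on the resolution, and it implies
keeping all weaker ones. By (U3) and (U6), a small increasing sequence of
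promises has a pointwise supremum which is a promise. It is safe if all the
terms are.

\begin{lemma}\label{branch}
Let $G$ be sound, let $\pi$ be safe, and let $\nu=(w,g)\in T_\delta$ lie
over $G$. Then the elements $\pi(\nu\res\xi)$ have a common upper bound in
$\Pp_w/G$.
\end{lemma}

\begin{proof}
They belong to $\Pp/G$, because for $G\ne\emptyset$ we have
$\pi(\nu\res\xi)\res\alpha\le\pi(\eta_\delta\res\xi)\in G$. For an initial
segment $v=w\cap\xi$ write $p_v=\pi(\nu\res\xi)$. We choose an increasing
sequence of elements $r_v\ge p_v$ of $\Pp_v/G$, starting with
$r_\emptyset=p_\emptyset$. Lemma \ref{sound}(i) handles successor steps. At
a limit $v$ take the supremum. It is in $\Pp/G$ by (U6). It extends the
restrictions of $p_v$ to all proper initial segments of $v$, so it extends
$p_v$ by (U5). Then $r_w$ is the required bound.
\end{proof}

\begin{lemma}\label{commit}
Let $G$ be sound and keep $\bar\pi$, and let $D_i$ $(i<\lambda)$ be density
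systems over $G$. Then $G$ keeps a commitment $\bar\pi'\ge\bar\pi$ such
that every $G'\supseteq G$ in $\gen(\Pp_\zeta)$,
$\alpha\le\zeta<\lambda^+$, which keeps $\bar\pi'$ meets each $D_i$
strongly.
\end{lemma}

\begin{proof}
If $\pi_\delta$ is not safe, leave it unchanged. Otherwise consider all
$(i,u,\nu)$ such that $i<\delta$, $(u,\nu)\in T^+_\delta$ and $\nu$ lies
over $G$. They form fewer than $\lambda$ isomorphism classes. We treat one
member of each class in turn, building an increasing sequence of safe
promises from $\pi_\delta$ and taking suprema at limits.

Let $\pi$ be the current promise and $(i,u,\nu)$ the current item, with
$\nu=(w,g)$. By Lemma \ref{branch} and density, some $r\in D_i(u,w)$ extends
every $\pi(\nu\res\xi)$. Put
\[\pi^*(h[\nu\res\xi])=h[r\res\xi]\]
for all $\xi$ and all isomorphisms $h$ with domain $w\cap\xi$, and put
$\pi^*=\pi$ elsewhere. This is well defined, since distinct initial
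segments of $w$ have distinct order types. Also $\pi^*\ge\pi$. The set of
pairs covered by the displayed formula is closed under restriction, so
$\pi^*$ is a promise. It is safe because $r\in\Pp/G$.

Let $\pi'_\delta$ be the final promise. By upward closure and invariance of
$D_i$, we have $\pi'_\delta(\nu)\in D_i(u,w)$ for every item $(i,u,\nu)$.

Now let $G'$ be as stated, let $i<\lambda$, and let $u\subseteq\zeta$ be
small. Take a resolution $\eta'_\delta=(w'_\delta,g'_\delta)$ of $G'$ with
$w'_0=u$. For stationarily many $\delta$ we have
$(u,\eta'_\delta)\in T^+_\delta$. For almost all of these, $i<\delta$,
$\eta'_\delta$ lies over $G$, $\pi_\delta$ is safe for $G$, and
$\pi'_\delta$ is safe for $G'$. Then
$\pi'_\delta(\eta'_\delta)\in G'\cap D_i(u,w'_\delta)$. Each club of
$\Pl(\zeta)$ contains almost all $w'_\delta$, so we are done.
\end{proof}

\begin{lemma}\label{extend}
Let $G$ be sound and keep $\bar\pi$. If $\alpha\le\zeta<\lambda^+$ and
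$g\in\Pp_\zeta/G$, then some $G'\in\gen(\Pp_\zeta)$ contains $G\cup\{g\}$
and keeps $\bar\pi$.
\end{lemma}

\begin{proof}
Enumerate $\Pp_\zeta$ in length $\lambda$. Build a continuous increasing
sequence $\eta'_\delta=(w'_\delta,g'_\delta)$ with $g'_0=g$,
$g'_\delta\in\Pp_\zeta/G$ and $\bigcup_\delta w'_\delta=\zeta$. To obtain
$g'_{\delta+1}$, first check whether $\pi_\delta$ is safe for $G$ and
$\eta'_\delta$ is a member of $T_\delta$ lying over $G$. If so, use Lemma
\ref{branch} to extend $g'_\delta$ to a bound for all
$\pi_\delta(\eta'_\delta\res\xi)$. In either case, extend further to decide
the $\delta$th member of $\Pp_\zeta$, by Lemma \ref{sound}(ii).

The downward closure $G'$ of the $g'_\delta$ is generic. It contains $G$,
whose members are compatible with all of $\Pp/G$. The check succeeds for
almost all $\delta$ with $\eta'_\delta\in T_\delta$, so $G'$ keeps
$\bar\pi$.
\end{proof}

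\begin{lemma}\label{limit}
Let $\alpha<\lambda^+$ be a limit ordinal. Suppose that $\zeta_\beta$,
$G_\beta\in\gen(\Pp_{\zeta_\beta})$ and $\bar\pi^\beta$ increase with
$\beta<\alpha$, and that $G_\beta$ keeps $\bar\pi^\beta$. Then
$G_{<\alpha}$ keeps an upper bound of the $\bar\pi^\beta$.
\end{lemma}

\begin{proof}
Passing to a cofinal subsequence, assume that $\alpha\le\lambda$. Let
$\alpha_\delta=\min(\alpha,\delta)$, and let
$\eta_\delta=(w_\delta,g_\delta)$ resolve $G_{<\alpha}$. By diagonal
intersection, $(\pi^\beta_\delta)_{\beta<\alpha_\delta}$ is increasing for
almost all $\delta$. Let $\pi_\delta$ be its supremum for these $\delta$,
and trivial otherwise. This defines an upper bound.

Again by diagonal intersection, almost all $\delta$ with
$\eta_\delta\in T_\delta$ satisfy
$w_\delta\subseteq\sup_{\beta<\alpha_\delta}\zeta_\beta$ and
$\pi^\beta_\delta(\eta_\delta\res\xi)\in G_\beta$ for all
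$\beta<\alpha_\delta$ and $\xi\le\zeta_\beta$. For such $\delta$, any $\xi$,
and $\beta\le\beta'<\alpha_\delta$, we have
\[\pi^\beta_\delta(\eta_\delta\res\xi)\res\zeta_{\beta'}\le
\pi^{\beta'}_\delta(\eta_\delta\res\min(\xi,\zeta_{\beta'}))
\in G_{<\alpha}.\]
Take the supremum of the left side over $\beta'$, using (U5), and then over
$\beta$. This gives $\pi_\delta(\eta_\delta\res\xi)\in G_{<\alpha}$.
\end{proof}

Player II now maintains increasing commitments $\bar\pi^\alpha$ kept by
$G_\alpha$. At move $0$ she starts from the trivial commitment, and adds
the systems of Lemma \ref{sound} to those named by Player I. At a later
move $\alpha$, the ideal $G_{<\alpha}$ keeps an upper bound of the earlier
commitments, by Lemma \ref{limit} if $\alpha$ is a limit. In particular it
keeps $\bar\pi^0$, so it is sound.

At each move she applies Lemma \ref{commit} to the new systems to get
$\bar\pi^\alpha$. She chooses
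$\zeta_\alpha\ge\max(\alpha,\zeta_{<\alpha})$ with
$\dom g_\alpha\subseteq\zeta_\alpha$, and gets $G_\alpha$ from Lemma
\ref{extend}. For $\beta\ge\alpha$ the ideal $G_\beta$ contains
$G_{<\alpha}$ and keeps $\bar\pi^\alpha$, so it strongly meets the systems
of move $\alpha$.\qed

\bigskip
\noindent{\bf Proof of Proposition \ref{converse}}

Let $\sigma$ be a strategy as in (d), and suppose that $\Dl_\lambda$ fails.
In all positions below, Player II follows $\sigma$, and the only system
named is $D$, at move $0$. We construct an increasing sequence of positions
$\Pi_n$ of length $\lambda\cdot n+1$, with gauges $r_n$, clubs $C_n$ and
ordinals $\beta_n$. Let $\Pi_0$ be any such position of length $1$, and let
$r_0$ be the identity.

Suppose that $\Pi_n$ and $r_n$ are given. By recursion on the length of
$s\in2^{\le\lambda}$ define a position $\Pi_n*s$, and let $\xi_s$ be the
supremum of the ordinals played in it by Player II. The position continues
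$\Pi_n$ by one move for each $i\in\dom s$. At that move Player I names the
element with domain $\{\xi_{s\res i}\}$, empty sequence and label $s(i)$.

Since $2^{<\lambda}=\lambda$, there is $\beta_n\in[\lambda,\lambda^+)$
above $\xi_s$ for all $s\in2^{<\lambda}$. Write $\beta_n+1$ as a continuous
increasing union of small sets $v_\delta$, $\delta<\lambda$. Say that
$e:v_\delta\to2$ \emph{spells} $s\in2^\delta$ if
\[\xi_{s\res i}\in v_\delta\quad\text{and}\quad e(\xi_{s\res i})=s(i)
\qquad\text{for all }i<\delta.\]
By induction on $i$, a function $e$ spells at most one $s$.

Consider the pairs $(\gamma,b)$ such that $r_n(\gamma)=\delta$,
$b<\rho_\gamma$, and the set $f^{t_\gamma}_b[\delta]$ has the order type of
$v_\delta$. For each of them, copy the labels which $t_\gamma$ puts on this
set to $v_\delta$, along the order isomorphism. Let $\CA_\delta$ be the set
of sequences spelled by the resulting functions. It is small, since $r_n$
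has small fibres. As $\Dl_\lambda$ fails, there are $a\in2^\lambda$ and a
club $C$ with $a\res\delta\notin\CA_\delta$ for all $\delta\in C$.

Let $\Pi_{n+1}$ continue $\Pi_n*a$ by one move, in which Player I names an
element with domain $\{\beta_n\}$. This is legal because $\xi_a\le\beta_n$.
The answer meets $D$. So it determines a surjection
$f_{\beta_n}:\lambda\to\beta_n+1$ and the labels on $\beta_n+1$, and the
label of $\xi_{a\res i}$ is $a(i)$. Choose a club $C_n\subseteq C$ such
that
\[f_{\beta_n}[\delta]=v_\delta\supseteq\{\xi_{a\res i}:i<\delta\}
\qquad(\delta\in C_n),\]
and let $r_{n+1}=r_n^{C_n}$.

After all the $\Pi_n$ have been built, make one more move. The answer $G$
at move $\lambda\cdot\omega$ still meets $D$. Fix $n$, with the notation of
round $n$. Suppose that $(w,\gamma)$ is a hit of $G$ with $\beta_n\in w$ and
$\delta=r_n(\gamma)\in C_n$, and let $b=\otp(w\cap\beta_n)$. Since
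$\delta\le\gamma$, the order isomorphism $\rho_\gamma\to w$ sends
$f^{t_\gamma}_b[\delta]$ onto $f_{\beta_n}[\delta]=v_\delta$, and it
preserves labels. So the function obtained from $(\gamma,b)$ is the true
labelling of $v_\delta$, which spells $a\res\delta$. Then
$a\res\delta\in\CA_\delta$, contrary to $\delta\in C$.

Thus $C_n\cap S(r_n,\beta_n)=\emptyset$ for every $n$, contradicting Lemma
\ref{descent}.\qed

\bigskip
\noindent{\bf Proof of Proposition \ref{inner}}

By Lemma \ref{descent}, fix a gauge $r$ such that every $S(r,\beta)$ is
stationary. Let $X\subseteq\lambda$ code $X_0$, $r$,
$(t_\gamma)_{\gamma<\lambda}$ and $H(\lambda)$. Put
\[E=\{(\xi,i,f_\xi(i),\varepsilon_\xi):\xi<\lambda^+,\ i<\lambda\},
\qquad W=L[X,E].\]
Then $W$ is ample and contains the labels. In $W$ choose small transitive
models $N_\delta\prec H(\lambda)$ containing $\delta$, $X\cap\delta$ and all
$t_\gamma$ with $r(\gamma)=\delta$. Let
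$\CA_\delta=\mathcal P(\delta)\cap N_\delta$.

Let $A\in\mathcal P(\lambda)\cap W$. Take an elementary submodel of size
$\lambda$ of a large level of $W$, including $\lambda\cup\{\lambda,A\}$, and
collapse it. This shows that $A\in L_\beta[X,E']$, where
$E'=E\cap\alpha^4$, $\lambda<\alpha\le\beta<\lambda^+$, and $\beta$ is a
limit ordinal. Write $(L_\beta[X,E'],\in,X,E')$ as a continuous increasing
union of small elementary submodels $M_\delta$ containing $A$ and
$\lambda$. For almost all $\delta$,
\[M_\delta\cap\lambda=\delta\quad\text{and}\quad
M_\delta\cap\beta=f_\beta[\delta]\setminus\{\beta\}.\]

Take any such $\delta$ in $S(r,\beta)$, witnessed by a hit $(w,\gamma)$.
Put $v=M_\delta\cap\beta$. Since $\delta\le\gamma$, we have $v\subseteq w$.
By condensation the transitive collapse of $M_\delta$ is
$L_{\otp v}[X\cap\delta,\bar E]$, where $\bar E$ is the collapse of
$E'\cap v^4$. A tuple $(\xi,i,\eta,l)\in v^4$ is in $E'$ exactly when
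$\xi<\alpha$, $i<\delta$, $f_\xi(i)=\eta$ and $\varepsilon_\xi=l$. Hence
$\otp v$ and $\bar E$ can be computed from $t_\gamma$, $\delta$,
$\otp(w\cap\alpha)$ and $\otp(w\cap\beta)$, all of which lie in $N_\delta$.
So the collapse of $M_\delta$ belongs to $N_\delta$, and so does its element
$A\cap\delta$. Thus $A\cap\delta\in\CA_\delta$ on a stationary set.\qed

\section{Proof of Proposition \ref{forcing}}

Here $\lambda=\aleph_1$. We shall destroy every stationary set on which an
old sequence guesses a new set. The iterands need not be proper, so
Shelah's theorem on iterations which add no reals \cite[Chapter V]{PIF}
does not apply. We adapt its proof, in the form with towers of models given
by Abraham \cite{Ab}, to a stronger notion of generic condition.

Define a countable support iteration $(P_\xi,\dot Q_\xi)_{\xi<\kappa}$, with
generic filters $\Gamma_\xi\subseteq P_\xi$. At stage $\xi$, bookkeeping
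supplies some $\eta_\xi\le\xi$, a $P_{\eta_\xi}$-name for a guessing
sequence $(\CA_\delta)$, and a $P_\xi$-name for some $x\in2^{\omega_1}$. In
$V[\Gamma_\xi]$ let
\[S_\xi=\{\delta<\omega_1:\delta\text{ is a limit and }
x\res\delta\in\CA_\delta\}\]
if $x\notin V[\Gamma_{\eta_\xi}]$, and let $S_\xi=\emptyset$ otherwise. Let
$Q_\xi$ be the product of $\mathrm{Col}(\omega_1,\omega_1+\xi)$ with the set
of closed bounded subsets of $\omega_1$ disjoint from $S_\xi$, ordered by
end-extension. Here $\omega_1$ is that of $V$. The induction in Lemma
\ref{tower} shows in particular that each $P_\xi$ is proper.

As usual, each $P_\xi$ with $\xi<\kappa$ has size less than $\kappa$, and
$P_\kappa$ has size $\kappa$ and the $\kappa$-chain condition. So we may
arrange that every triple consisting of an ordinal $\eta$ and two nice
names as above is treated at arbitrarily large stages. We write
$P_\gamma/\Gamma_\eta=\{p\in P_\gamma:p\res\eta\in\Gamma_\eta\}$.

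A \emph{model} is a countable $M\prec H(\theta)$ containing the iteration
and the bookkeeping, where $\theta$ is a fixed large regular cardinal. Put
$\delta_M=M\cap\omega_1$. A \emph{tower} is a continuous increasing
sequence $(M_i)_{i\le\rho}$ of models, with $\rho<\omega_1$ and
$(M_j)_{j\le i}\in M_{i+1}$ for $i<\rho$. For $\gamma\in M$, a filter on
$P_\gamma$ or on $P_\gamma\cap M$ is \emph{$M$-generic} if it meets $E\cap M$
for each dense $E\subseteq P_\gamma$ in $M$. For $\Gamma_\gamma$ this is
equivalent to $M[\Gamma_\gamma]\cap V=M$.

\begin{defn}
Let $B(M,\Gamma_\eta)$ be the union of the sets $\CA_{\delta_M}$ over all
guessing sequences in $M[\Gamma_\eta]$. It is countable. We call
$\Gamma_\gamma$ \emph{$M$-good} if it is $M$-generic and
\[x\res\delta_M\notin B(M,\Gamma_\eta)\]
whenever $\eta\in M\cap\gamma$ and
$x\in(2^{\omega_1}\cap M[\Gamma_\gamma])\setminus V[\Gamma_\eta]$. A
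condition is $M$-good if it forces this. \emph{Good for a tower} means good
for each of its models.
\end{defn}

We use two observations.

(G1) If $\Gamma_\xi$ is $M$-good, then $\delta_M\notin S_\xi$. Hence in
$V[\Gamma_\xi]$ an increasing $\omega$-sequence from
$Q_\xi\cap M[\Gamma_\xi]$ which meets all dense open sets in $M[\Gamma_\xi]$
has an upper bound. Indeed, the maxima of its closed sets converge to
$\delta_M$, which we may put on top.

(G2) Call $x\in2^{\omega_1}\cap V[\Gamma_\gamma]$ \emph{new} if it lies in
no $V[\Gamma_\eta]$ with $\eta<\gamma$. Suppose that $\Gamma_\gamma$ is
$M$-generic and that $\Gamma_\eta$ is $M$-good for cofinally many $\eta$ in
$M\cap\gamma$. Then goodness of $\Gamma_\gamma$ need only be checked for new
$x$. Any other $x\in M[\Gamma_\gamma]$ lies, by elementarity, in
$M[\Gamma_\eta]$ for one of these $\eta$.

\medskip
A \emph{task} for $P_\gamma$ is a triple $(E,\dot x,t)$, where $E$ is dense
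and open, $\dot x$ names a member of $2^{\omega_1}$, and
$t\in2^{<\omega_1}$. A condition \emph{performs it over} $\eta<\gamma$ if it
lies in $E$ and either forces $\dot x\in V[\Gamma_\eta]$, or decides some
$\dot x(j)$, $j\in\dom t$, with a value different from $t(j)$. If such a
condition lies in $\Gamma_\gamma$ and $x$ is new, then $t\not\subseteq x$.

\begin{lemma}\label{task}
Let $\eta<\gamma$ be in $M$, let $g$ be an $M$-generic filter on
$P_\eta\cap M$, and let $p\in P_\gamma\cap M$ with $p\res\eta\in g$. Let
$(E,\dot x,t)$ be a task with $E,\dot x\in M$ and $\dom t\ge\delta_M$. Then
some $p'\ge p$ in $M$ with $p'\res\eta\in g$ performs the task over $\eta$.
Here $g$ and $t$ may lie in an extension of $V$.
\end{lemma}

\begin{proof}
By genericity we may assume $p\in E$. Say that $r\ge p\res\eta$ in $P_\eta$
\emph{splits} if there are $j$ and $p^0,p^1\ge p$ with $p^l\res\eta\le r$ and
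$p^l\Vdash\dot x(j)=l$ for $l=0,1$. Some $r\ge p\res\eta$ in $g$ either
splits or has no splitting extension. In the first case take the witnesses
in $M$, and let $p'=p^{1-t(j)}$. In the second case let
$p'=r^\frown p\res[\eta,\gamma)$. It forces that each $\dot x(j)$ is the only
value forced by any extension of $p$ in $P_\gamma/\Gamma_\eta$. So it forces
$\dot x\in V[\Gamma_\eta]$.
\end{proof}

\begin{lemma}\label{tower}
Let $(M_i)_{i\le\rho}$ be a tower, let $\gamma_0\le\gamma\le\kappa$ be in
$M_0$, and let $q_0\in P_{\gamma_0}$ be good for the tower. Let $\dot p_0$ be
a $P_{\gamma_0}$-name with
$q_0\Vdash\dot p_0\in M_0\cap P_\gamma/\Gamma_{\gamma_0}$. Then there is
$q\in P_\gamma$, good for the tower, such that $q\res\gamma_0=q_0$ and
$q\Vdash\dot p_0\in\Gamma_\gamma$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$, and for fixed $\gamma$ on $\rho$. The case
$\gamma_0=\gamma$ is trivial. For given $\gamma$ and $\rho$ the lemma has
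the following consequence.
\begin{quote}
$(\dagger)$ Suppose that the tower belongs to a model $M^*$, and that
$\Gamma_{\gamma_0}$ is $M^*$-generic and good for the tower. Then every
$p\in M_0\cap P_\gamma/\Gamma_{\gamma_0}$ has an extension in
$M^*\cap P_\gamma/\Gamma_{\gamma_0}$ which is good for the tower.
\end{quote}
Indeed, the restrictions to $\gamma_0$ of good extensions of $p$ are dense
above each good $q_0\ge p\res\gamma_0$. So some good extension lies in
$P_\gamma/\Gamma_{\gamma_0}$. By elementarity one lies in
$M^*[\Gamma_{\gamma_0}]\cap V=M^*$.

If $\rho$ is a successor, apply $(\dagger)$ to $(M_i)_{i<\rho}$ with
$M^*=M_\rho$, and then apply the case of a single model to $M_\rho$.

Now suppose that $\rho$ is $0$ or a limit. In the first case let every $i_n$
be $0$. In the second let $i_0=0$, and let $i_1<i_2<\cdots$ be successor
ordinals cofinal in $\rho$. Choose $\gamma_0\le\gamma_1\le\cdots$ cofinal in
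$M_\rho\cap\gamma$, with $\gamma_n\in M_{i_n}$. If $\gamma=\xi+1$, take
$\gamma_n=\xi$ for $n\ge1$.

Put $\delta=\delta_{M_\rho}$. For each $m$ choose $P_{\gamma_m}$-names
$\dot t_{m,k}$ $(k<\omega)$ for members of $2^\delta$, forced to include all
of $B(M_\rho,\Gamma_{\gamma_m})$. List the tasks $(E,\dot x,\dot t_{m,k})$
with $E,\dot x\in M_\rho$ in length $\omega$, each infinitely often. The
$n$th task is \emph{ready} if its $E,\dot x$ lie in $M_{i_{n+1}}$ and its $m$
is at most $n$.

We construct $q_n\in P_{\gamma_n}$ and $P_{\gamma_n}$-names $\dot p_{n+1}$ as
follows.
\begin{enumerate}
\item $q_{n+1}\res\gamma_n=q_n$, the condition $q_n$ is good for
$(M_i)_{i_n\le i\le\rho}$, and it forces
$\dot p_n\in M_{i_n}\cap P_\gamma/\Gamma_{\gamma_n}$.
\item $q_n$ forces that $\dot p_{n+1}$ extends $\dot p_n$, lies in
$M_{i_{n+1}}\cap P_\gamma/\Gamma_{\gamma_n}$, is $M_i$-good for
$i_n\le i<i_{n+1}$, and performs the $n$th task over $\gamma_n$ if it is
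ready.
\end{enumerate}
To find $\dot p_{n+1}$, apply $(\dagger)$ to the shorter tower
$(M_i)_{i_n\le i<i_{n+1}}$, omitting this step if $\rho=0$. Then apply Lemma
\ref{task} in $M_{i_{n+1}}$. To find $q_{n+1}$, apply the induction
hypothesis at $\gamma_{n+1}<\gamma$ to $q_n$, the name
$\dot p_{n+1}\res\gamma_{n+1}$, and the tower
$(M_i)_{i_{n+1}\le i\le\rho}$.

If $\gamma$ is a limit, let $q=\bigcup_nq_n$. The support of $\dot p_n$ is
forced to lie in $M_\rho\cap\gamma$, and
$q_m\Vdash\dot p_n\res\gamma_m\in\Gamma_{\gamma_m}$ for all $m\ge n$. As in
the usual proof of preservation of properness, it follows that
$q\Vdash\dot p_n\in\Gamma_\gamma$. If $\gamma=\xi+1$, then by (G1) the
condition $q_1$ forces that the $\dot p_n(\xi)$ have an upper bound. Let $q$
be $q_1$ followed by a name for this bound.

In both cases $q$ forces all $\dot p_n$ into $\Gamma_\gamma$. So $q$ is
$M_i$-good for $i<\rho$. Every task is eventually performed. Hence $q$
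forces that $\Gamma_\gamma$ is $M_\rho$-generic, and that no new
$x\in M_\rho[\Gamma_\gamma]$ extends any $\dot t_{m,k}$. By (G2), $q$ is
$M_\rho$-good.
\end{proof}

\begin{lemma}\label{nnr}
Let $\gamma_0<\gamma\le\kappa$ belong to a model $M$. Let $(M_i)_{i\le\rho}$
be a tower with $M_0=M$ and $\rho=\otp(M\cap[\gamma_0,\gamma))$. Let
$g_0\in M_1$ be an $M$-generic filter on $P_{\gamma_0}\cap M$, and let
$p_0\in P_\gamma\cap M$ with $p_0\res\gamma_0\in g_0$. Then there is in $V$ an
$M$-generic filter $g\ni p_0$ on $P_\gamma\cap M$ with the following
property. Every $q_0\in P_{\gamma_0}$ which is good for the tower and forces
$g_0\subseteq\Gamma_{\gamma_0}$ is the restriction of an $M$-good
$q\in P_\gamma$ which forces $g\subseteq\Gamma_\gamma$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$. Choose $\gamma_0\le\gamma_1\le\cdots$ cofinal in
$M\cap\gamma$, with $\gamma_n=\xi$ for $n\ge1$ if $\gamma=\xi+1$. Let
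$i_n=\otp(M\cap[\gamma_0,\gamma_n))$, so that $i_n<\rho$. List in length
$\omega$ all tasks $(E,\dot x,t)$ with $E,\dot x\in M$ and
$t\in M_\rho\cap2^{\delta_M}$.

We first choose $p_n\in P_\gamma\cap M$ and $M$-generic filters
$g_n\in M_{i_n+1}$ on $P_{\gamma_n}\cap M$ with $p_n\res\gamma_n\in g_n$. By
Lemma \ref{task}, let $p_{n+1}\ge p_n$ perform the $n$th task over
$\gamma_n$, with $p_{n+1}\res\gamma_n\in g_n$. If $\gamma_{n+1}=\gamma_n$, let
$g_{n+1}=g_n$. Otherwise obtain $g_{n+1}$ from the induction hypothesis,
applied to $g_n$, $p_{n+1}\res\gamma_{n+1}$ and the tower consisting of $M$
followed by $(M_i)_{i_n<i\le i_{n+1}}$. These data lie in $M_{i_{n+1}+1}$, so
we can take $g_{n+1}$ in that model. Let $g$ be the filter on
$P_\gamma\cap M$ generated by the $p_n$. It is $M$-generic.

Given $q_0$, we construct $q_n\in P_{\gamma_n}$ with
$q_{n+1}\res\gamma_n=q_n$, such that $q_n$ forces
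$g_n\subseteq\Gamma_{\gamma_n}$ and is good for $M$ and for
$(M_i)_{i_n<i\le\rho}$. Only the case $\gamma_n<\gamma_{n+1}$ needs an
argument. Let $Z$ be the set of $M$-good conditions of $P_{\gamma_{n+1}}$
which force $g_{n+1}\subseteq\Gamma_{\gamma_{n+1}}$. By the choice of
$g_{n+1}$, some member of $Z$ restricts to $q_n$. Now $Z\in M_{i_{n+1}+1}$,
and $q_n$ is generic for that model. So $q_n$ forces that
\[Z\cap M_{i_{n+1}+1}\cap P_{\gamma_{n+1}}/\Gamma_{\gamma_n}\ne\emptyset.\]
Apply Lemma \ref{tower} to a name for a member of this set and to the tower
$(M_i)_{i_{n+1}<i\le\rho}$. This gives $q_{n+1}$.

Define $q$ from the $q_n$ and $p_n$ as at the end of the proof of Lemma
\ref{tower}. It forces $g\subseteq\Gamma_\gamma$. To check goodness by (G2),
suppose that $q\in\Gamma_\gamma$ and that $x\in M[\Gamma_\gamma]$ is new. Then
$x\res\delta_M$ is determined by $g$, so it lies in $V$. Since all tasks
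were performed, it does not lie in $M_\rho$. On the other hand,
$B(M,\Gamma_{\gamma_n})$ is a countable member of
$M_{i_n+1}[\Gamma_{\gamma_n}]$, so
\[B(M,\Gamma_{\gamma_n})\cap V\subseteq
M_{i_n+1}[\Gamma_{\gamma_n}]\cap V=M_{i_n+1}\subseteq M_\rho.\]
Hence $x\res\delta_M\notin B(M,\Gamma_{\gamma_n})$ for every $n$, as required.
\end{proof}

Apply Lemma \ref{nnr} with $\gamma_0=0$ and $\gamma=\kappa$, to a model
containing a given condition and a name for a real. It shows that
$P_\kappa$ adds no reals. The collapses and the chain condition give
$\kappa=\aleph_2$, and counting names gives GCH.

A guessing sequence of the extension belongs to $V[\Gamma_\eta]$ for some
$\eta<\kappa$. If $x\in2^{\omega_1}$ is not in $V[\Gamma_\eta]$, then some
later stage adds a club on which this sequence never predicts $x$. So all
sets which it guesses lie in $V[\Gamma_\eta]$, and there are fewer than
$\kappa=\aleph_2$ of these. This proves Proposition \ref{forcing}.\qed

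\end{document}
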